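\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exm}[thm]{Example}
\newtheorem{clm}[thm]{Claim}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\numberwithin{equation}{section}

\newcommand{\lo}[1]{\mathbf{#1}}
\newcommand{\F}{\mathfrak F}
\newcommand{\G}{\mathfrak G}
\newcommand{\A}{\mathcal A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\om}{\mathsf{om}}
\newcommand{\miss}{\mathsf{miss}}

\title{Undecidable products of transitive modal logics with $\mathbf{S5}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
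For $\lo L\in\{\lo{K4},\lo{S4},\lo{GL},\lo{Grz}\}$ and a finite tree $T$, let $\lo L(T)$ be the logic of those $\lo L$-frames into which $T$ does not embed. These logics are finitely axiomatizable and decidable, and include the logics of bounded depth and of bounded width. We prove that $\lo L(T)\times\lo{S5}$ is decidable iff none of the posets $\lo1+\lo1+\lo1$, $\lo2+\lo2$, $\lo1+\lo3$ embeds into $T$. In all other cases, $\lo{GL}(T)\times\lo{S5}$ and $\lo{Grz}(T)\times\lo{S5}$ are not even recursively axiomatizable. We also give logics of depth $3$ whose products with $\lo{S5}$ are locally tabular, undecidable, and not finitely axiomatizable. This yields decidable modal and intermediate logics whose predicate extensions with constant domains have undecidable one-variable fragments.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Products are among the basic ways of combining modal logics, and they underlie many temporal, spatial, and epistemic formalisms (see \cite{mdim}). Because a product is defined through its frames, it need not inherit the good properties of its factors. For example, the product of two standard transitive logics of unbounded depth is undecidable \cite{GKWZ05}, and every logic between $\lo K^3$ and $\lo{S5}^3$ is undecidable and not finitely axiomatizable \cite{HHK}.

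The products $\lo L\times\lo{S5}$ with $\lo L$ unimodal have a special place in the theory. They describe one-variable predicate modal logic over constant domains, and they have been its well-behaved part. The logics $\lo{K4}\times\lo{S5}$ and $\lo{S4}\times\lo{S5}$ are decidable and finitely axiomatizable \cite{gab98}, and $\lo{K4.3}\times\lo{S5}$ is decidable \cite{WZ}. Recently, Bezhanishvili and Khan \cite{BK} showed that $\lo{GL}\times\lo{S5}$ and $\lo{Grz}\times\lo{S5}$ are also decidable and finitely axiomatizable, by reducing the problem to frames of finite depth. Some negative results are known in two dimensions. There are products that are not product matching \cite{mdim,SS}, products that are not finitely axiomatizable \cite{KM,HKKM}, and locally tabular products without the product finite model property \cite{ShSl}. Also, replacing $\lo{S5}$ by the logic of inequality can lead to undecidability \cite{HK}. However, we know of no earlier example of a decidable transitive logic whose product with $\lo{S5}$ is undecidable.

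All of $\lo{K4}$, $\lo{S4}$, $\lo{K4.3}$, $\lo{GL}$, and $\lo{Grz}$ are subframe logics, and by Fine's theorem \cite{Fine85} every finitely axiomatizable subframe logic above $\lo{K4}$ is decidable. It is thus natural to ask whether the above positive results are instances of a transfer theorem for subframe logics, or at least for logics of finite width or finite depth. We show that there is no such theorem. Moreover, we determine exactly when decidability transfers for the logics $\lo L(T)$ obtained by forbidding a finite tree $T$. Below, $\lo k+\lo k'$ denotes the disjoint union of chains with $k$ and $k'$ points.

\begin{mthm}\label{thmA}
Let $\lo L\in\{\lo{K4},\lo{S4},\lo{GL},\lo{Grz}\}$ and let $T$ be a finite tree. Then $\lo L(T)\times\lo{S5}$ is decidable iff none of $\lo1+\lo1+\lo1$, $\lo2+\lo2$, $\lo1+\lo3$ embeds into $T$. If one of them does, then $\lo{GL}(T)\times\lo{S5}$ and $\lo{Grz}(T)\times\lo{S5}$ are not recursively enumerable.
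\end{mthm}

Thus, decidability is the exception. For instance, if the axiom of width $2$ is added to $\lo{GL}$ or $\lo{Grz}$, then the product with $\lo{S5}$ has no recursive axiomatization. The negative half of Theorem~\ref{thmA} remains true if $\lo{S5}$ is replaced by any Kripke complete logic whose frames have unbounded branching, such as $\lo K$.

In \cite{BK}, finite depth is the easy case, since there the product logics are locally tabular. Our second result shows that local tabularity does not help in general. It brings the three-dimensional phenomena of \cite{HHK} down to products of a locally tabular logic with $\lo{S5}$. By contrast, the finite frames for $\lo{K4.3}\times\lo{S5}$ form a decidable set \cite{KMfin}.

\begin{mthm}\label{thmB}
There are finitely axiomatizable subframe logics $\lo L$ of depth $3$, one above $\lo{GL}$ and one above $\lo{Grz}$, such that $\lo L\times\lo{S5}$ is locally tabular, undecidable, and not finitely axiomatizable, and it is undecidable whether a finite frame validates $\lo L\times\lo{S5}$.
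\end{mthm}

Both theorems yield predicate modal logics with undecidable one-variable fragments. The proof of Theorem~\ref{thmB} also gives a finitely axiomatizable, locally tabular intermediate logic whose least predicate extension with constant domains has an undecidable one-variable fragment.

The idea of using the second dimension to mark points of the first goes back to the undecidability proofs for products of linear logics \cite{MR,RZ}, and was extended to branching frames in \cite{GKWZ05}. Those proofs use an order in both dimensions. With $\lo{S5}$ as the second factor, the whole grid has to be found in the first frame. We let each individual draw a \emph{chart} of a bounded piece of the grid. In an arbitrary transitive frame different charts may disagree, but we show that a disagreement produces a copy of $T$. The decidable cases are obtained by unravelling, followed by the reduction to monadic second-order logic due to Wolter and Zakharyaschev \cite{WZ}.

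The paper is organized as follows. Section~\ref{sec2} recalls product logics and introduces the logics $\lo L(T)$. The negative half of Theorem~\ref{thmA} is proved in Section~\ref{sec3}, and the positive half in Section~\ref{sec4}. In Section~\ref{sec5}, we prove Theorem~\ref{thmB}. Finally, in Section~\ref{sec6}, we derive the consequences for predicate logics.

\section{Preliminaries}\label{sec2}

We use \cite{CZ} as our reference for modal logic and \cite{mdim} for products. The language $\mathcal L_{\Diamond\exists}$ has two diamonds $\Diamond$ and $\exists$, with duals $\Box$ and $\forall$. We write $\Diamond^+\varphi$ for $\varphi\vee\Diamond\varphi$ and $\Box^+\varphi$ for $\varphi\wedge\Box\varphi$.

\begin{defn}[see, e.g., \cite{mdim}]
The \emph{product} $\F\times\G$ of frames $\F=(W,R)$ and $\G=(D,S)$ has the underlying set $W\times D$. The modality $\Diamond$ moves the first coordinate along $R$, and $\exists$ moves the second along $S$. For Kripke complete logics $\lo L$ and $\lo L'$, the logic $\lo L\times\lo L'$ consists of the formulae valid in all products of an $\lo L$-frame and an $\lo L'$-frame.
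\end{defn}

For $\lo L'=\lo{S5}$ it suffices to consider $\G=(D,D^2)$, and we then write $\F\times D$. As in \cite{BK}, we let $\lo{ML}$ be the fusion of $\lo L$ and $\lo{S5}$ extended by $\exists\Diamond p\to\Diamond\exists p$, and $\lo{MLB}$ its extension by $\Diamond\exists p\to\exists\Diamond p$. An \emph{mm-logic} is a normal extension of $\lo{MK}$. We always have $\lo{MLB}\subseteq\lo L\times\lo{S5}$. The extension of a logic by the axiom of depth at most $n$ is indicated by $[n]$.

\begin{thm}[{\cite[Sec.~4.10, 4.11]{Bez}; see also \cite[Sec.~3]{BK}}]\label{loctab}
The logics $\lo{MGL}[n]$ and $\lo{MGrz}[n]$ are locally tabular. Hence, a formula refuted in a frame for one of them is refuted in a finite p-morphic image of that frame.
\end{thm}

Let $\F=(W,R)$ be transitive. We write $x\le y$, and say that $x$ \emph{sees} $y$, if $x=y$ or $xRy$. We write $x<y$ if $x\le y$ and $y\not\le x$. A \emph{cluster} is a class of points that see each other. The frame is \emph{Noetherian} if it has no infinite chain $x_0<x_1<\cdots$. Recall that the $\lo{GL}$-frames are the Noetherian strict orders, and the $\lo{Grz}$-frames are the Noetherian partial orders. For a poset $P$, we let $P^\bullet$ and $P^\circ$ be the frames given by its strict and its reflexive order.

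An \emph{embedding} of a poset $P$ into $\F$ is a map $e\colon P\to W$ such that $s\le t$ iff $e(s)\le e(t)$. If there is none, then $\F$ \emph{omits} $P$. A \emph{tree} is a finite poset with a least element (the root) in which the points below any given point form a chain. Its maximal points are its \emph{leaves}, and the immediate successors of a point are its \emph{children}. A \emph{forest} is a finite disjoint union of trees, and $+$ denotes disjoint union. The forbidden tree $T$ is always assumed to have at least two points.

\begin{defn}
For a tree $T$ and $t\in T$, define by recursion from the leaves
\[
\theta_t=p_t\wedge\bigwedge_{t\not\le s}\neg\Diamond^+p_s\wedge\bigwedge_{s\text{ a child of }t}\Diamond\theta_s .
\]
Let $\om(T)=\neg\theta_{\mathrm{root}}$. For $\lo L\supseteq\lo{K4}$, set $\lo L(T)=\lo L+\om(T)$.
\end{defn}

\begin{lem}\label{omit}
A transitive frame validates $\om(T)$ iff it omits $T$.
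\end{lem}
\begin{proof}
If $e$ is an embedding, make $p_t$ true exactly at $e(t)$. Then $\theta_t$ holds at $e(t)$ for each $t$. Conversely, if $\theta_{\mathrm{root}}$ is satisfied, choose points $e(t)\models\theta_t$ from the root upward, with $e(t)Re(s)$ whenever $s$ is a child of $t$. The map $e$ preserves the order by transitivity, and reflects it by the second conjunct of $\theta_t$.
\end{proof}

Since $\om(T)$ is a Sahlqvist formula, $\lo{K4}(T)$ is complete for a class of frames closed under subframes, and so is a subframe logic. Sums of subframe logics are subframe logics, and all of them have the finite model property (see \cite{Fine85} and \cite[Sec.~11.3]{CZ}). Therefore, for $\lo L\in\{\lo{K4},\lo{S4},\lo{GL},\lo{Grz}\}$, the logic $\lo L(T)$ is finitely axiomatizable, Kripke complete, and decidable.

\begin{exm}
If $T$ is a chain with $n+1$ points, then $\lo L(T)=\lo L[n]$. If $T$ consists of a root and $n+1$ leaves, then $\lo L(T)$ is the logic of the $\lo L$-frames of width at most $n$. In general, the $\om(T)$ are the weakest subframe axioms over $\lo{GL}$ and $\lo{Grz}$. Indeed, these two logics are complete for trees, so each of their proper subframe extensions excludes some tree $T$, and hence contains $\om(T)$.
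\end{exm}

\begin{defn}
A tree is \emph{wild} if one of $\lo1+\lo1+\lo1$, $\lo2+\lo2$, $\lo1+\lo3$ embeds into it, and \emph{tame} otherwise.
\end{defn}

A tree with at least three leaves is wild. A tree with two leaves is a chain followed by $\lo k+\lo k'$, where $1\le k\le k'$, and it is wild iff $k\ge2$ or $k'\ge3$. Thus, a tame tree is a chain, possibly followed by $\lo1+\lo1$ or $\lo1+\lo2$.

\section{Undecidability for wild trees}\label{sec3}

Throughout this section, $T$ is a fixed wild tree.

\subsection{An order on the grid}

We select a point $\kappa\in T$, two disjoint forests $\Phi$ and $\Psi$, each a union of full subtrees rooted at children of $\kappa$, and a number $n\ge2$. There are three types.

\begin{enumerate}[label=(\Roman*)]
\item $T$ has at least three leaves. Let $\kappa$ be maximal among the points with at least three leaves above them. If some child of $\kappa$ has two leaves above it, let $\Phi$ be its subtree and $\Psi$ the subtree of another child. Otherwise, $\kappa$ has at least three children and their subtrees are chains. Then let $\Phi$ consist of two of these chains and $\Psi$ of a third. In either case, each of $\Phi,\Psi$ has at most two leaves, and together they have at least three. Set $n=2$.
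\item $T$ is a chain followed by $\lo k+\lo k'$, with $2\le k\le k'$. Let $\kappa$ be the top of the chain, $\Phi=\lo k$, $\Psi=\lo k'$, and $n=k'$.
\item $T$ is a chain followed by $\lo1+\lo k'$, with $k'\ge3$. Let $\kappa$ be the top of the chain, $\Phi=\lo1$, $\Psi=\lo k'$, and $n=k'-1$.
\end{enumerate}

Let $K=T\setminus(\Phi\cup\Psi)$. For a poset $Z$, let $K[Z]$ be the union of $K$ and $Z$ in which the points $t\le\kappa$ lie below all of $Z$, and the other points of $K$ are incomparable with all of $Z$. Thus, $T=K[\Phi+\Psi]$.

For $u=(u_1,u_2)\in\Z^2$, we call $u_1$ the \emph{row} and $u_2$ the \emph{column} of $u$.

\begin{defn}
For $u,v\in\Z^2$, set $u\sqsubset v$ if one of the following holds:
\begin{enumerate}[label=(\arabic*)]
\item $v_1-u_1\ge n$;
\item $0<v_1-u_1<n$ and $u_2\le v_2$;
\item $T$ is of type (I), $u_1=v_1$, and $u_2<v_2$.
\end{enumerate}
\end{defn}

This is a translation-invariant strict order. We write $\sqsubseteq$ for its reflexive closure, and regard subsets of $\Z^2$ as posets under $\sqsubseteq$.

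\begin{lem}\label{gridomits}
$K[Z]$ omits $T$ for each $Z\subseteq\Z^2$.
\end{lem}
\begin{proof}
Suppose $T$ is of type (I) and has $\nu$ leaves. The even rows of $\Z^2$ form a chain, and so do the odd rows. Hence, $K[Z]$ is covered by two chains containing $Z$ and the points $t\le\kappa$, together with one chain for each of the at most $\nu-3$ leaves of $T$ that lie in $K$. So it has no antichain of size $\nu$.

In types (II) and (III), the points of $K$ are comparable with all points of $K[Z]$. It is therefore enough to show that $\Z^2$ omits $\lo1+(\lo{n{+}1})$ and $\lo2+\lo n$. Rows increase strictly along chains. If $u,v$ are incomparable, then $|u_1-v_1|\le n-1$, and $u_1<v_1$ implies $u_2>v_2$. Call a step of a chain \emph{long} if it raises the row by at least $n$. A step that is not long does not decrease the column.

Let $u$ be incomparable with a chain of $n+1$ points from $b$ to $b'$. Then $b'_1-b_1\le2n-2$, so no step is long, and $b_2\le b'_2$. From $b'_1-b_1\ge n$ we get $b_1<u_1<b'_1$. Thus, $b_2>u_2>b'_2$, a contradiction.

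Let $u\sqsubset u'$ both be incomparable with a chain of $n$ points from $b$ to $b'$. Then $b'_1\le u_1+n-1$ and $b_1\ge u'_1-n+1$, so
\[
n-1\le b'_1-b_1\le 2n-2-(u'_1-u_1)\le 2n-3 .
\]
Hence, no step of the chain is long and $u'_1-u_1<n$, so $b_2\le b'_2$ and $u_2\le u'_2$. Moreover, $b'_1\ge b_1+n-1\ge u'_1>u_1$ and $b_1\le b'_1-n+1\le u_1<u'_1$. Thus, $b'_2<u_2\le u'_2<b_2$, a contradiction.
\end{proof}

\subsection{Triangles}

We use the following form of the standard encoding of computations by tilings.

\begin{defn}
A \emph{triangle system} consists of a finite set $\Theta$ of \emph{tiles}, some of which are \emph{final}, a non-final tile $\tau_0$, and a set $\mathcal C\subseteq\Theta^3$ such that, for $(\tau,\tau',\tau'')\in\mathcal C$, the tile $\tau'$ is final iff $\tau''$ is. A \emph{triangle of height $m$} is a map $f\colon\{(i,j)\mid 0\le j\le i\le m\}\to\Theta$ such that $f(0,0)=\tau_0$ and
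\[
\big(f(i,j),f(i+1,j),f(i+1,j+1)\big)\in\mathcal C\qquad(j\le i<m).
\]
It is \emph{complete} if its final tiles are exactly those in row $m$.
\end{defn}

We consider deterministic Turing machines run on the empty input.

\begin{lem}\label{machines}
From a machine $\A$ one can compute a triangle system such that $\A$ accepts iff there is a complete triangle, and if $\A$ rejects, then the heights of triangles are bounded.
\end{lem}
\begin{proof}
We may assume that the tape is one-way, that $\A$ starts on cell $0$ in a non-halting state, and that it halts only on cell $0$, after which the configuration stays fixed. For $0\le j\le i$, let $s(i,j)$ be the content of cell $j$ at time $i$, including the state if the head is there. Set $s(i,-1)={\vdash}$ and $s(i,i+1)={\dashv}$. At time $i$ the head is on a cell $\le i$. Hence, there are functions $\delta,\delta'$ such that $s(i+1,j)=\delta(s(i,j-1),s(i,j),s(i,j+1))$ for $j\le i$, and $s(i+1,i+1)=\delta'(s(i,i))$.

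The tiles are the quadruples $(l,s,r,b)$ of three symbols and a bit such that $s$ does not contain the rejecting state, and $s$ contains the accepting state if $l={\vdash}$ and $b=1$. A tile is final if $b=1$, and $\tau_0=({\vdash},s(0,0),{\dashv},0)$. A triple $\big((l,s,r,b),(l',s',r',b'),(l'',s'',r'',b'')\big)$ belongs to $\mathcal C$ if
\begin{itemize}
\item $s'=\delta(l,s,r)$, $r'=s''$, $l''=s'$, and $b'=b''$;
\item $l={\vdash}$ implies $l'={\vdash}$;
\item $r={\dashv}$ implies $s''=\delta'(s)$ and $r''={\dashv}$.
\end{itemize}
By induction on rows, the triangles are exactly the maps $f(i,j)=(s(i,j-1),s(i,j),s(i,j+1),b_i)$ with $b_0=0$ all of whose values are tiles. Both assertions follow.
\end{proof}

\subsection{Charts}

Fix a triangle system, and set $g=|T|$ and $N=5g$. Note that $g\ge4$ and that $n$, $|\Phi|$, $|\Psi|$ are less than $g$. A \emph{position} is an element of $\Omega=[-N,N]^2\subseteq\Z^2$. It is \emph{inner} if both coordinates lie in $(-N,N)$, and \emph{central} if both lie in $[-3g,3g]$. For $u\in\Z^2$, let $\overline u\in\Omega$ result from replacing coordinates above $N$ by $N$, and those below $-N$ by $-N$. We call $u$ a \emph{representative} of $\overline u$. An inner position is its own only representative.

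A \emph{colour} is an element of $(\Z/2N\Z)^2$. A \emph{labelled frame} is a transitive frame $X$ in which each point $x$ carries a tile and a colour $c(x)=(c_1(x),c_2(x))$.

\begin{defn}
A \emph{chart} on a labelled frame $X$ is a map $\rho=(\rho_1,\rho_2)\colon X\to\Omega$ with the following properties.
\begin{enumerate}[label=(C\arabic*)]
\item If $x\le y$, then $u\sqsubseteq v$ for some representatives $u$ of $\rho(x)$ and $v$ of $\rho(y)$.
\item Each inner position $z$ is a value of $\rho$. If, in addition, $u\sqsubset z$ for all representatives $u$ of $\rho(x)$, then $x$ sees a point with position $z$.
\item There is a colour $(o_1,o_2)$ such that, for $i=1,2$, we have $c_i(x)=o_i+\rho_i(x)$ whenever $|\rho_i(x)|<N$.
\item There is $(\tau,\tau',\tau'')\in\mathcal C$ such that all points with positions $(0,0)$, $(1,0)$, $(1,1)$ carry the tiles $\tau$, $\tau'$, $\tau''$, respectively.
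\end{enumerate}
\end{defn}

\begin{lem}\label{lift}
Let $\rho$ be a chart, $x\in X$, and $P$ a set of inner positions that is a forest under $\sqsubseteq$. Suppose $u\sqsubset z$ for all $z\in P$ and all representatives $u$ of $\rho(x)$. Then there is an embedding $e$ of $P$ into $X$ with $x<e(z)$ and $\rho(e(z))=z$ for all $z\in P$.
\end{lem}
\begin{proof}
Using (C2), choose $e(z)$ above $x$ for the minimal $z$, and then choose the image of each child above the image of its parent. By (C1), $e$ reflects the order and no $e(z)$ sees $x$.
\end{proof}

\begin{defn}
Let $\rho$ be a chart and $(i,j)$ an inner position.
\begin{enumerate}[label=(\arabic*)]
\item A point $a$ \emph{precedes} $(i,j)$ if $\rho_1(a)=-N$, or $\rho_1(a)=i$ and $\rho_2(a)\le j$.
\item A point $w$ \emph{follows} $(i,j)$ if $\rho_1(w)=N$, or $\rho_1(w)=i$ and $\rho_2(w)\ge j$.
\item We write $a\lhd_\rho w$ if, for some central $z$, the point $a$ precedes $z$ and $w$ follows $z+(0,g)$.
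\end{enumerate}
\end{defn}

The next lemma is the key step. It shows that two charts cannot place two points in opposite orders.

\begin{lem}\label{asym}
If $X$ omits $\Phi+\Psi$, then there are no charts $\rho,\sigma$ and points $a,w$ with $a\lhd_\rho w$ and $w\lhd_\sigma a$.
\end{lem}
\begin{proof}
Suppose there are, and let $z$ witness $a\lhd_\rho w$. By (C1),
\begin{equation}\label{unseen}
\text{$w$ sees neither $a$ nor any point whose $\rho$-position lies in $z+[-1,n-1]\times[0,g-1]$.}
\end{equation}
By Lemma~\ref{lift}, there are points $a<a^1<\dots<a^{n-1}$ with $\rho(a^i)=z+(i,0)$. Therefore,
\begin{equation}\label{column}
\text{$a$ is the least point of a chain of $n$ points, none of which is seen by $w$.}
\end{equation}

\emph{Types (I) and (II).} We claim that $a$ sees a copy of $\Phi$ none of whose points is seen by $w$. In type (II), this follows from \eqref{column}. In type (I), the forest $\Phi$ has at most two leaves, so it is a chain of $r$ points followed by $\lo k+\lo k'$, where $r,k,k'\ge0$. It is isomorphic to the subposet
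\[
\big(\{0\}\times[1,r]\big)\ \cup\ \big(\{1\}\times[r+1,r+k]\big)\ \cup\ \big(\{0\}\times[r+k+1,r+k+k']\big)
\]
of $\{0,1\}\times[1,g-1]$. After translation by $z$, each of these positions lies strictly above all representatives of $\rho(a)$. So the claim follows from Lemma~\ref{lift} and \eqref{unseen}.

In the same way, $w\lhd_\sigma a$ implies that $w$ sees a copy of $\Psi$ none of whose points is seen by $a$. By transitivity, no point of either copy sees a point of the other. Thus, $\Phi+\Psi$ embeds into $X$, a contradiction.

\emph{Type (III).} Here $X$ omits $\lo1+(\lo{n{+}1})$. By (C2) and Lemma~\ref{lift}, there is a chain $b^0<\dots<b^n$ with $\rho(b^i)=z+(i-1,1)$. By \eqref{unseen}, $w$ sees none of its points. Hence, one of them sees $w$, and so $b^0<w$. On the other hand, $b^0$ does not see $a$, by (C1) and because $n\ge2$.

Applying \eqref{column} to $w\lhd_\sigma a$ gives a chain $w<w^1<\dots<w^{n-1}$ none of whose points is seen by $a$. Then $a$ does not see $b^0$ either, and no point of the chain $b^0<w<w^1<\dots<w^{n-1}$ sees $a$. Thus, $\lo1+(\lo{n{+}1})$ embeds into $X$, a contradiction.
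\end{proof}

With the help of the colours, this approximate agreement becomes exact.

\begin{lem}[Coherence Lemma]\label{coherence}
Suppose $X$ omits $\Phi+\Psi$. Let $\rho,\sigma$ be charts and $x,y\in X$, with $\rho(x),\sigma(x)\in\{0,1\}^2$. Suppose that either $h=(0,1)$, or $h=(1,0)$ and $x\le y$. If $\rho(y)=\rho(x)+h$, then $\sigma(y)=\sigma(x)+h$.
\end{lem}
\begin{proof}
Write $h=(i,\varepsilon)$. Say that a point $v$ has \emph{offset} $j$, where $|j|\le g+1$, if $c(v)=c(x)+(i,j)$. Let $\pi\in\{\rho,\sigma\}$. By (C3), such a point satisfies one of the following:
\begin{itemize}
\item $v$ is \emph{in place} in $\pi$, that is, $\pi(v)=\pi(x)+(i,j)$;
\item $v$ is \emph{early} in $\pi$, that is, $\pi_1(v)=-N$ or $\pi(v)=(\pi_1(x)+i,-N)$;
\item $v$ is \emph{late} in $\pi$, that is, $\pi_1(v)=N$ or $\pi(v)=(\pi_1(x)+i,N)$.
\end{itemize}
For points $v,v'$ with offsets $j,j'$, we have $v\lhd_\pi v'$ in each of three situations: $v$ is early and $v'$ is in place; $v$ is in place and $v'$ is late; both are in place and $j'-j\ge g$. If $i=1$, then by (C1) no point seen by $x$ is early. If $i=0$, then $x$ has offset $0$ and is in place in both charts.

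The point $y$ has offset $\varepsilon$ and is in place in $\rho$. We must show that it is in place in $\sigma$.

Suppose $y$ is late in $\sigma$. By (C2), there is $v$ with $\sigma(v)=\sigma(x)+(i,g+1)$, and if $i=1$, we can take $v$ above $x$. Then $v$ has offset $g+1$ and $v\lhd_\sigma y$. The point $v$ is not early in $\rho$. For $i=1$ this holds because $x\le v$. For $i=0$ we would have $v\lhd_\rho x$ and $x\lhd_\sigma v$, contrary to Lemma~\ref{asym}. So $v$ is in place or late in $\rho$, and in both cases $y\lhd_\rho v$. This contradicts Lemma~\ref{asym}.

Suppose $y$ is early in $\sigma$. Then $i=0$. Choose $v$ with $\sigma(v)=\sigma(x)+(0,-g)$, so that $y\lhd_\sigma v$ and $v\lhd_\sigma x$. If $v$ is late in $\rho$, then $x\lhd_\rho v$, and otherwise $v\lhd_\rho y$. Both contradict Lemma~\ref{asym}.
\end{proof}

\begin{lem}\label{extract}
Suppose $X$ omits $\Phi+\Psi$, some point carries $\tau_0$, and each point with a non-final tile has position $(0,0)$ in some chart. Then either there is a complete triangle, or there are triangles of all heights and $X$ is not Noetherian.
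\end{lem}
\begin{proof}
We choose points $x_{i,j}$ $(j\le i)$ row by row so that their tiles form a triangle. Let $x_{0,0}$ carry $\tau_0$. Whenever the tile of $x_{i,j}$ is not final, we fix a chart $\rho^{i,j}$ in which $x_{i,j}$ has position $(0,0)$. Suppose that rows $0,\dots,i$ have been chosen, that their tiles are not final, and that
\begin{equation}\label{adjacent}
\rho^{i,j}(x_{i,j+1})=(0,1)\qquad(j<i).
\end{equation}
By (C2), choose $x_{i+1,j}>x_{i,j}$ with $\rho^{i,j}(x_{i+1,j})=(1,0)$ for $j\le i$, and choose $x_{i+1,i+1}$ with $\rho^{i,i}(x_{i+1,i+1})=(1,1)$. For $j<i$, apply Lemma~\ref{coherence} to the charts $\rho^{i,j+1},\rho^{i,j}$, with $x=x_{i,j+1}$ and $h=(1,0)$. It gives $\rho^{i,j}(x_{i+1,j+1})=(1,1)$. Thus, for each $j\le i$, the points $x_{i,j}$, $x_{i+1,j}$, $x_{i+1,j+1}$ have positions $(0,0)$, $(1,0)$, $(1,1)$ in $\rho^{i,j}$. By (C4), we have a triangle of height $i+1$.

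If one tile in row $i+1$ is final, then all are, and the triangle is complete. Otherwise, apply Lemma~\ref{coherence} to the charts $\rho^{i,j},\rho^{i+1,j}$, with $x=x_{i+1,j}$ and $h=(0,1)$. This gives \eqref{adjacent} for $i+1$. If the construction never stops, then $x_{0,0}<x_{1,0}<\cdots$.
\end{proof}

\subsection{The reduction}

Let $\A$ be a machine, and take the triangle system of Lemma~\ref{machines}. A \emph{label} is a pair $\lambda=(\tau,c)$ of a tile and a colour. We use variables $\ell_\lambda$ for labels, $q_z$ for positions, and $p_t$ for $t\in K$, and we set $\gamma=\bigvee_\lambda\ell_\lambda$.

The formula $\chi$ says that the $q_z$ define a chart on the successors satisfying $\gamma$. It is the conjunction of the following:
\begin{itemize}
\item $\Box(\gamma\leftrightarrow\bigvee_zq_z)$, and $\Box\neg(q_z\wedge q_{z'})$ for $z\ne z'$;
\item $\Box(q_z\to\neg\Diamond q_{z'})$ whenever no representatives $u$ of $z$ and $v$ of $z'$ satisfy $u\sqsubseteq v$;
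\item $\Diamond q_{z'}$ for inner $z'$, and $\Box(q_z\to\Diamond q_{z'})$ whenever $z'$ is inner and $u\sqsubset z'$ for all representatives $u$ of $z$;
\item two formulae expressing (C3) and (C4). Each of these conditions says that, for one of finitely many choices of a colour or a triple, the points with position $z$ have their labels in a prescribed set $B_z$. So it is expressed by a disjunction of formulae $\bigwedge_z\Box(q_z\to\bigvee_{\lambda\in B_z}\ell_\lambda)$.
\end{itemize}
Let $\psi$ be the conjunction of
\begin{gather}
\Box\Big(\gamma\to\bigwedge_{t\in K}\neg\Diamond^+p_t\Big),\label{psi1}\\
\bigwedge_{\lambda\ne\lambda'}\Box\neg(\ell_\lambda\wedge\ell_{\lambda'})\wedge\bigwedge_\lambda\Box\big((\ell_\lambda\to\forall\ell_\lambda)\wedge(\exists\ell_\lambda\to\ell_\lambda)\big),\label{psi2}\\
\forall\chi\ \wedge\ \Diamond\bigvee_c\ell_{(\tau_0,c)}\ \wedge\bigwedge_{\tau\text{ non-final}}\ \bigwedge_c\Box\big(\ell_{(\tau,c)}\to\exists q_{(0,0)}\big).\label{psi3}
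\end{gather}
For $t\in K$, define $\theta'_t$ as we defined $\theta_t$, but for the tree $K$ and with one more conjunct: $\psi$ if $t=\kappa$, and $\neg\Diamond^+\gamma$ if $t\not\le\kappa$. Finally, set $\varphi_\A=\theta'_{\mathrm{root}}$. This formula is computable from $\A$.

\begin{prop}\label{reduction}
\begin{enumerate}[label=(\arabic*)]
\item[]
\item If $\A$ accepts, then there is a finite poset $P$ omitting $T$ such that $\varphi_\A$ is satisfiable in $P^\bullet\times\G$ and in $P^\circ\times\G$ whenever $\G$ has a point with sufficiently many successors.
\item Suppose $\varphi_\A$ is satisfiable in $\F\times\G$, where $\F$ is transitive and omits $T$, and $\G$ is arbitrary. Then $\A$ does not reject. If $\F$ is Noetherian, then $\A$ accepts.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $f$ be a complete triangle of height $m$. Set $Z=[-N,m+N]^2$ and $P=K[Z]$. By Lemma~\ref{gridomits}, $P$ omits $T$. Give $u\in Z$ the colour $u\bmod 2N$ and the tile $f(u)$, or the final tile $f(m,0)$ if $f(u)$ is undefined. Let $I=\{(i,j)\mid0\le j\le i<m\}$ be the set of points with non-final tiles.

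For $a\in I$, the map $u\mapsto\overline{u-a}$ is a chart on $Z$. Indeed, (C1) and (C2) hold because $\sqsubset$ is translation invariant and $a+\Omega\subseteq Z$, (C3) holds with the colour of $a$, and (C4) holds because $f$ is a triangle.

Let $\G=(D,S)$, and suppose that there is a surjection $\alpha\colon S[d_0]\to I$ for some $d_0\in D$. Make $p_t$ true exactly on $\{t\}\times D$. Make $\ell_\lambda$ true at $(u,d)$ iff $u\in Z$ has label $\lambda$. Make $q_z$ true at $(u,d)$ iff $u\in Z$, $d\in S[d_0]$, and $\overline{u-\alpha(d)}=z$. In both products, $\psi$ holds at $(\kappa,d_0)$, and so $\theta'_t$ holds at $(t,d_0)$ for each $t\in K$.

(2) Let $\F=(W,R)$ and $\G=(D,S)$. As in Lemma~\ref{omit}, there are $d_0\in D$ and an embedding $e$ of $K$ into $\F$ such that $(e(t),d_0)\models\theta'_t$ for all $t\in K$. Let $X$ be the subframe of $\F$ on
\[
\{x\in R[e(\kappa)]\mid(x,d_0)\models\gamma\}.
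\]
By \eqref{psi1}, no point of $X$ sees any $e(t)$. The point $e(t)$ sees all points of $X$ if $t\le\kappa$, and none of them otherwise. Hence, an embedding of $\Phi+\Psi$ into $X$ would extend $e$ to an embedding of $T$. So $X$ omits $\Phi+\Psi$.

By \eqref{psi2}, $X$ is a labelled frame, and for $x\in R[e(\kappa)]$ and $d\in S[d_0]$, the same variables $\ell_\lambda$ hold at $(x,d)$ and at $(x,d_0)$. By \eqref{psi3}, each $d\in S[d_0]$ defines a chart on $X$, namely the map sending $x$ to the unique $z$ with $(x,d)\models q_z$. The rest of \eqref{psi3} gives the remaining assumptions of Lemma~\ref{extract}. Now apply Lemmas~\ref{extract} and~\ref{machines}.
\end{proof}

We can now prove the negative half of Theorem~\ref{thmA}, in a stronger form.

\begin{thm}\label{wild}
Let $T$ be wild, and let $\lo L'$ be a Kripke complete logic such that there is no finite bound on the number of successors of points in $\lo L'$-frames (for example, $\lo{S5}$ or $\lo K$).
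\begin{enumerate}[label=(\arabic*)]
\item Every set of formulae that contains $\lo{K4}(T)\times\lo L'$ and is contained in $\lo{GL}(T)\times\lo L'$ or in $\lo{Grz}(T)\times\lo L'$ is undecidable.
\item Neither $\lo{GL}(T)\times\lo L'$ nor $\lo{Grz}(T)\times\lo L'$ is recursively enumerable.
\end{enumerate}
\end{thm}
\begin{proof}
(1) By Proposition~\ref{reduction}, such a set contains $\neg\varphi_\A$ if $\A$ rejects, and does not contain it if $\A$ accepts. The accepting and the rejecting machines are recursively inseparable.

(2) By Proposition~\ref{reduction}, each of the two logics contains $\neg\varphi_\A$ iff $\A$ does not accept.
\end{proof}

\section{Decidability for tame trees}\label{sec4}

We first recall the quasimodel argument of \cite{WZ} in the form we need. We abbreviate ``monadic second-order'' by MSO.

\begin{lem}\label{mso}
From $\varphi$ one can compute an MSO sentence that holds in a frame $\F$ iff $\varphi$ is satisfiable in $\F\times D$ for some nonempty set $D$.
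\end{lem}
\begin{proof}
Let $\F=(W,R)$, and let $\Sigma$ be the set of subformulae of $\varphi$. A \emph{run} is a map $r\colon W\to\mathcal P(\Sigma)$ that obeys the truth conditions for the Boolean connectives and $\Diamond$. A \emph{quasimodel} assigns to each $w\in W$ a set $Q(w)\subseteq\mathcal P(\Sigma)$ so that:
\begin{itemize}
\item for $\exists\xi\in\Sigma$ and $t\in Q(w)$, we have $\exists\xi\in t$ iff $\xi$ belongs to some member of $Q(w)$;
\item each $t\in Q(w)$ equals $r(w)$ for some run $r$ with $r(v)\in Q(v)$ for all $v\in W$;
\item $\varphi\in t\in Q(w)$ for some $t$ and $w$.
\end{itemize}
A model of $\varphi$ on $\F\times D$ yields a quasimodel, by letting $Q(w)$ collect the sets of subformulae true at the points $(w,d)$. Conversely, given a quasimodel, let $D$ be the set of runs $r$ with $r(v)\in Q(v)$ for all $v$, and make $p$ true at $(w,r)$ iff $p\in r(w)$. By induction, $(w,r)\models\xi$ iff $\xi\in r(w)$ for all $\xi\in\Sigma$. Runs and quasimodels are maps from $W$ into finite sets, so the existence of a quasimodel is expressible in MSO.
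\end{proof}

Let $U_m=(\mathbb Q\times\mathbb N)^m\times\mathbb N$. Set $u\le v$ in $U_m$ if $u$ and $v$ agree in the first $2m$ coordinates, or if the first coordinate in which they differ is one of the $\mathbb Q$-coordinates and $u$ is smaller there. Thus, $U_0$ is a countably infinite cluster, and $U_{m+1}$ is a $\mathbb Q$-indexed linear sum, each summand being a disjoint union of countably many copies of $U_m$. Code rationals and natural numbers by binary words, using the lexicographic order on the words ending in $1$ for $\mathbb Q$, and separate the coordinates by a third letter. This interprets $U_m$ in the full ternary tree. By Rabin's theorem \cite{Rabin}, the MSO theory of $U_m$ is decidable.

\begin{lem}\label{unravel}
Let $\lo L\in\{\lo{K4},\lo{S4},\lo{GL},\lo{Grz}\}$, and let $T$ be a chain of $m$ points followed by $B\in\{\varnothing,\lo1+\lo1,\lo1+\lo2\}$. Then every countable rooted $\lo L(T)$-frame $\F$ is a p-morphic image of an $\lo L(T)$-frame whose quasi-order $\le$ is isomorphic to a substructure of $U_m$.
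\end{lem}
\begin{proof}
A \emph{path} is a sequence $\pi=(C_1<\dots<C_k)$ of clusters of $\F=(W,R)$, where $1\le k\le m$ and $C_1$ contains the root. The points of $\F'$ are the pairs $(\pi,x)$ such that $x\in C_k$, or $k=m$ and $x$ lies strictly above $C_m$. Set $(\pi,x)R'(\pi',x')$ iff $\pi$ is an initial segment of $\pi'$ and $xRx'$.

The projection $(\pi,x)\mapsto x$ is a p-morphism onto $\F$. Indeed, if $xRy$, then $y$ is the image of the successor $(\pi,y)$ when $k=m$ or $y\in C_k$, and otherwise we extend $\pi$ by the cluster of $y$. The projection preserves $<$ and is injective on clusters. The frame $\F'$ is transitive, and it is reflexive, irreflexive, antisymmetric, or Noetherian whenever $\F$ is. So it is an $\lo L$-frame.

Suppose $T$ embeds into $\F'$, and let $(\pi,x)$ be the image of the top of the $m$-point chain. If $\pi$ has length $k<m$, then a strict chain ending at $(\pi,x)$ has at most $k$ points. So $\pi$ has length $m$, and the projection is an isomorphism on the cone above $(\pi,x)$. The projection then gives an embedding of $T$ into $\F$, a contradiction. Thus, $\F'$ omits $T$.

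Let $V_\pi$ be the set of points of $\F'$ whose path extends or equals $\pi$. We show that $V_\pi$ is isomorphic to a substructure of $U_{m-k+1}$, by downward induction on the length $k$ of $\pi$. If $k=m$, then $B\neq\varnothing$, and the poset of clusters strictly above $C_m$ omits $B$, hence omits $\lo1+\lo2$. Incomparability-or-equality is therefore an equivalence relation on this poset, which is thus a linear sum of antichains. So $V_\pi$ is a countable linear sum of disjoint unions of clusters, and it fits into $U_1$. If $k<m$, then $V_\pi$ is the cluster $C_k$ followed by a disjoint union of countably many sets $V_{\pi'}$ with $\pi'$ of length $k+1$. Each of these parts fits into $U_{m-k}$, so $V_\pi$ fits into $U_{m-k+1}$. The case $k=1$ is the assertion.
\end{proof}

\begin{thm}\label{tame}
If $T$ is tame and $\lo L\in\{\lo{K4},\lo{S4},\lo{GL},\lo{Grz}\}$, then $\lo L(T)\times\lo{S5}$ is decidable.
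\end{thm}
\begin{proof}
Suppose $\varphi$ is satisfiable in $\F\times D$ for an $\lo L(T)$-frame $\F$. Subframes of $\lo L(T)$-frames are $\lo L(T)$-frames. So, applying the L\"owenheim--Skolem theorem to the two-sorted model, we may assume that $\F$ is countable, and also rooted. By Lemma~\ref{unravel}, we may further assume that $\F$ is given by a set $Y\subseteq U_m$ and the set $I\subseteq Y$ of its irreflexive points. Validity of the finitely many axioms of $\lo L(T)$ in such a frame is an MSO property of $Y$ and $I$. By Lemma~\ref{mso}, satisfiability of $\varphi$ reduces to the MSO theory of $U_m$.
\end{proof}

Theorems~\ref{wild} and~\ref{tame} together yield Theorem~\ref{thmA}. In particular, we obtain:

\begin{cor}
Let $\lo L_n$ be the extension of $\lo L\in\{\lo{K4},\lo{S4},\lo{GL},\lo{Grz}\}$ by the axiom of width at most $n$, where $n\ge1$. Then $\lo L_n\times\lo{S5}$ is decidable iff $n=1$. For $\lo L\in\{\lo{GL},\lo{Grz}\}$, it is recursively axiomatizable iff $n=1$.
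\end{cor}

\section{Products of depth three}\label{sec5}

The frames used in Section~\ref{sec3} have unbounded depth. We now show that, for a suitable tree, depth $3$ is enough. Let $T_*$ be the seven-point tree consisting of a root followed by $\lo2+\lo1+\lo1+\lo1+\lo1$.

Set $e_1=(1,0)$, $e_2=(0,1)$, and $\Lambda=\{0,e_1,e_2\}\subseteq\Z^2$. The six nonzero differences of elements of $\Lambda$ are distinct, so two distinct translates of $\Lambda$ share at most one point. Let $P_*$ be the poset of depth $3$ with a root, \emph{middle} points $m_y$, and \emph{top} points $t_y$ $(y\in\Z^2)$, where
\[
m_y<t_u\iff u\notin y+\Lambda .
\]

\begin{lem}\label{Pomits}
$P_*$ omits $T_*$.
\end{lem}
\begin{proof}
An embedding would give points $m_y<t_u$ and an antichain of four points incomparable with both. Only three top points are incomparable with $m_y$, and only three middle points are incomparable with $t_u$. So the antichain contains points of both kinds, and two of one kind. If it contains $m_v,t_{w},t_{w'}$, then the distinct translates $v+\Lambda$ and $y+\Lambda$ share $w$ and $w'$. If it contains $m_v,m_{v'},t_w$, then $v+\Lambda$ and $v'+\Lambda$ share the distinct points $w$ and $u$. Both are impossible.
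\end{proof}

A \emph{Wang system} is a finite set $\Theta$ with relations $H,V\subseteq\Theta^2$. A \emph{tiling} of a subset of $\Z^2$ is a map $f$ from it to $\Theta$ such that $(f(z),f(z+e_1))\in H$ and $(f(z),f(z+e_2))\in V$ whenever these values are defined. By compactness, $\Z^2$ has a tiling iff $\mathbb N^2$ has one, and the systems that do not tile $\Z^2$ are recursively enumerable. By Berger's theorem \cite{Berger}, those that do are not. Passing to $\Theta\times(\Z/3\Z)^2$, we may assume that each tile has a \emph{colour} in $(\Z/3\Z)^2$, and that $H$ and $V$ increase it by $e_1$ and $e_2$.

It is convenient to encode tilings in intuitionistic logic first. Let $\Delta=[-1,2]^2$, $a=(-1,-1)$, and $b=(2,2)$. We use monadic predicates $P_z$ $(z\in\Delta)$ and sentence letters $r$ and $q_\tau$ $(\tau\in\Theta)$. A sentence letter can be written as $\forall xP(x)$ for a new $P$. We abbreviate $P_z(x)$ by $P_z$, and $\bigwedge_{\lambda\in\Lambda}\neg P_{z+\lambda}$ by $\miss_z$. Let $A(x)$ be the conjunction of
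\begin{enumerate}[label=(A\arabic*)]
\item $\neg(P_z\wedge P_{z'})$ for $z\ne z'$, and $\neg(q_\tau\wedge q_{\tau'})$ for $\tau\ne\tau'$;
\item $\bigvee_f\bigwedge_{z\in\Delta}(P_z\to q_{f(z)})$, where $f$ ranges over the tilings of $\Delta$;
\item $\neg P_z\to r$ for $z\in\Delta$;
\item $\big(\miss_z\to(\neg P_a\vee\neg P_b)\big)\to r$ for $z\in\Lambda$;
\item $\neg P_z\to\bigvee_{\mu\in\Lambda}\miss_{z-\mu}$ for $z\in\Lambda$;
\item $P_z\to\exists xP_0(x)$ for $z\in\Lambda$.
\end{enumerate}
Set $\chi_\Theta=(\forall xA(x))\to r$. This is a one-variable formula. In the next lemma, a \emph{model} is an intuitionistic Kripke model with constant domain.

\begin{lem}\label{depth3}
\begin{enumerate}[label=(\arabic*)]
\item[]
\item If $\Theta$ tiles $\Z^2$, then $\chi_\Theta$ is refuted in a model on $P_*$ with domain $\Z^2$.
\item If $\chi_\Theta$ is refuted in a model on a quasi-order omitting $T_*$, then $\Theta$ tiles $\Z^2$.
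\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $f$ be a tiling. Force $P_z(d)$ exactly at $t_{d+z}$, force $q_\tau$ exactly at the $t_y$ with $f(y)=\tau$, and force $r$ everywhere except at the root. Fix $d\in\Z^2$. Then (A1), (A2), (A3), and (A6) clearly hold at the root. So does (A4), because $m_{d+z}$ forces $\miss_z$ and sees $t_{d+a}$ and $t_{d+b}$.

For (A5), note that the root does not force $\neg P_z$. If $m_y$ does, then $y=d+z-\mu$ for some $\mu\in\Lambda$, and $m_y$ forces $\miss_{z-\mu}$. If $t_y$ does, then $y-d\ne z$. So $y-d$ lies in at most one of the three sets $z-\mu+\Lambda$, and $t_y$ forces $\miss_{z-\mu}$ for the other two. Thus, the root refutes $\chi_\Theta$.

(2) We may assume that the model has a root $w_0$ that forces $\forall xA(x)$ but not $r$. For an individual $d$ and $z\in\Delta$, the \emph{zone} $Z(d,z)$ is the upset of worlds forcing $P_z(d)$. By (A3) and (A1), the zones of $d$ are nonempty and pairwise disjoint. By (A2), there is a tiling $f_d$ of $\Delta$ such that $q_{f_d(z)}$ holds throughout $Z(d,z)$. We call $f_d(z)$ the tile of the zone. By (A1), zones that intersect have the same tile.

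Say that a world \emph{misses} an upset if it sees none of its points. By (A4), for each $d$ and $z\in\Lambda$ there is a world $m(d,z)$ that misses the three zones $Z(d,z+\lambda)$ $(\lambda\in\Lambda)$, and sees points of both $Z(d,a)$ and $Z(d,b)$.

\begin{clm}\label{four}
The upsets missed by $m=m(d,z)$ do not contain four pairwise incomparable worlds.
\end{clm}
\begin{proof}[Proof of the claim]
Suppose $t^1,\dots,t^4$ are such worlds. Choose $s\in Z(d,a)$ with $m\le s$. Then $m<s$, since otherwise $m$ would lie in $Z(d,a)$, and this zone would intersect $Z(d,b)$. As $m$ sees no world above or equal to $t^i$, each $t^i$ is incomparable with $m$ and with $s$. Thus, $w_0,m,s,t^1,\dots,t^4$ form a copy of $T_*$.
\end{proof}

Worlds from disjoint upsets are incomparable. So Claim~\ref{four} implies that any two worlds of a zone $Z(d,z)$ with $z\in\Lambda+\Lambda$ are comparable. Since these zones are upsets, having nonempty intersection is an equivalence relation on them. We denote it by $\approx$.

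\begin{clm}\label{shift}
If $z\in\Lambda$ and $Z(d,z)\approx Z(d',0)$, then $Z(d,z+\lambda)\approx Z(d',\lambda)$ for all $\lambda\in\Lambda$.
\end{clm}
\begin{proof}[Proof of the claim]
Let $m=m(d',0)$. Each world of $Z(d,z)$ is comparable with a common point of $Z(d,z)$ and $Z(d',0)$, and so sees a point of $Z(d',0)$. Hence, $m$ misses $Z(d,z)$. By (A5), there is $\mu\in\Lambda$ such that $m$ misses $Z(d,z-\mu+\lambda)$ for all $\lambda\in\Lambda$. By Claim~\ref{four}, each of these zones intersects $Z(d',\lambda')$ for some $\lambda'\in\Lambda$. Comparing the colours of the tiles gives $\lambda-\mu\equiv\lambda'\pmod 3$. For $\lambda=0$ this forces $\mu=0$, and then $\lambda'=\lambda$ for every $\lambda$.
\end{proof}

Let $\mathcal U$ be the set of $\approx$-classes of the zones $Z(d,0)$. For $i=1,2$, let $h_i$ send the class of $Z(d,0)$ to the class of $Z(d,e_i)$. The latter belongs to $\mathcal U$ by (A6), and $h_i$ is well defined by Claim~\ref{shift} with $z=0$. By the same claim with $z=e_1$ and $z=e_2$, both $h_2h_1$ and $h_1h_2$ send the class of $Z(d,0)$ to the class of $Z(d,e_1+e_2)$. So $h_1$ and $h_2$ commute. Fix $u\in\mathcal U$, and assign to $(i,j)$ the tile of $h_1^ih_2^j(u)$. This is a tiling of $\mathbb N^2$.
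\end{proof}

Translate one-variable intuitionistic formulae $\xi$ into $\mathcal L_{\Diamond\exists}$-formulae $\xi^\sharp$ in the usual way: replace $P(x)$ by $\Box^+p$, prefix implications and negations by $\Box^+$, and replace $\forall x,\exists x$ by $\forall,\exists$. For transitive $\F=(W,R)$, a routine induction shows that $\xi^\sharp$ is refutable in $\F\times D$ iff $\xi$ is refutable in a model on $(W,\le)$ with constant domain $D$.

\begin{thm}\label{finiteframes}
Let $\lo M$ be an mm-logic that contains $\lo{K4}(T_*)\times\lo{S5}$ and is valid in $P_*^\bullet\times\Z^2$ or in $P_*^\circ\times\Z^2$. Then $\lo M$ is undecidable, the set of finite $\lo M$-frames is not recursively enumerable, and $\lo M$ is not finitely axiomatizable.
\end{thm}
\begin{proof}
By Lemma~\ref{depth3}, $\chi_\Theta^\sharp\in\lo M$ iff $\Theta$ does not tile $\Z^2$. So $\lo M$ is undecidable. The two product frames in the statement validate $\lo{MGL}[3]$ and $\lo{MGrz}[3]$, respectively. Hence, if $\Theta$ tiles $\Z^2$, then by Theorem~\ref{loctab} the formula $\chi_\Theta^\sharp$ is refuted in a finite $\lo M$-frame. Thus, $\Theta$ tiles $\Z^2$ iff $\chi_\Theta^\sharp$ is refuted in a finite $\lo M$-frame, and so these frames cannot be recursively enumerated. If $\lo M$ were finitely axiomatizable, they would form a decidable set.
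\end{proof}

The following corollary contains Theorem~\ref{thmB}.

\begin{cor}\label{corB}
Let $\lo L$ be $\lo{GL}[3](T_*)$ or $\lo{Grz}[3](T_*)$. Then $\lo L$ is a finitely axiomatizable subframe logic, and $\lo L\times\lo{S5}$ is locally tabular. However, $\lo L\times\lo{S5}$ is undecidable, is not finitely axiomatizable, and has an undecidable set of finite frames. The last three assertions also hold for $\lo{K4}(T_*)\times\lo{S5}$ and $\lo{S4}(T_*)\times\lo{S5}$.
\end{cor}
\begin{proof}
The logic $\lo L$ is a sum of finitely axiomatizable subframe logics, and $\lo L\times\lo{S5}$ is locally tabular by Theorem~\ref{loctab}. By Lemma~\ref{Pomits}, Theorem~\ref{finiteframes} applies to all four products.
\end{proof}

\begin{rmk}
Above $\lo{GL}$ and $\lo{Grz}$, depth $3$ is optimal. The rooted frames for an extension of $\lo{GL}[2]$ or $\lo{Grz}[2]$ consist of a root and an antichain of maximal points, whose size is either unrestricted or subject to a finite bound. The countable frames of this kind form an MSO-definable family of subsets of $U_1$. So the product with $\lo{S5}$ is decidable by the argument for Theorem~\ref{tame}.
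\end{rmk}

\section{One-variable fragments}\label{sec6}

Let $\lo{QLB}$ be the least predicate extension of $\lo L$ containing the Barcan formula. Its \emph{one-variable fragment} is the set of $\mathcal L_{\Diamond\exists}$-formulae that become theorems of $\lo{QLB}$ when $p$ and $\exists$ are read as $P(x)$ and $\exists x$. By soundness, this fragment is contained in $\lo L\times\lo{S5}$. We use two completeness theorems.

\begin{thm}\label{complete}
\begin{enumerate}[label=(\arabic*)]
\item[]
\item (Tanaka and Ono \cite{TO}; see also \cite[Thm.~7.4.7]{GSS}) If $\lo L$ is Kripke complete and its frames are defined by universal first-order sentences, then $\lo{QLB}$ is complete for the constant domain frames over $\lo L$-frames. Hence, its one-variable fragment is $\lo L\times\lo{S5}$.
\item (Shimura \cite{Shimura}) If $\lo J$ is an intermediate subframe logic, then its least predicate extension with the constant domain axiom, $\lo{QJ}+\lo{CD}$, is complete for the constant domain frames over $\lo J$-frames.
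\end{enumerate}
\end{thm}

\begin{thm}
\begin{enumerate}[label=(\arabic*)]
\item[]
\item Let $\lo L$ be $\lo{K4}(T)$ or $\lo{S4}(T)$. The one-variable fragment of $\lo{QLB}$ is decidable iff $T$ is tame.
\item Let $\lo L$ be $\lo{GL}(T)$ or $\lo{Grz}(T)$, with $T$ wild. The one-variable fragment of $\lo{QLB}$ is undecidable.
\item Let $\lo L$ be $\lo{GL}[3](T_*)$ or $\lo{Grz}[3](T_*)$. Then $\lo{MLB}$ is decidable, while the one-variable fragment of $\lo{QLB}$ is undecidable and not finitely axiomatizable.
\end{enumerate}
\end{thm}
\begin{proof}
In (1) and (3), Theorem~\ref{complete}(1) shows that the fragment is $\lo L\times\lo{S5}$, so Theorem~\ref{thmA} and Corollary~\ref{corB} apply. In (3), the logic $\lo{MLB}$ is decidable because it is finitely axiomatizable and locally tabular. In (2), the logic $\lo{QLB}$ contains $\lo{QK4}(T)\lo B$. Hence, the fragment lies between $\lo{K4}(T)\times\lo{S5}$ and $\lo L\times\lo{S5}$, and Theorem~\ref{wild}(1) applies.
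\end{proof}

Finally, let $\lo J_*$ be the intermediate logic axiomatized by the subframe formulae of the four-point chain and of $T_*$. A poset refutes the subframe formula of a tree iff some subposet has the tree as a p-morphic image (see \cite[Ch.~9]{CZ}). Choosing preimages from the root upward shows that this happens iff the tree embeds. So the $\lo J_*$-frames are the posets of depth at most $3$ that omit $T_*$.

\begin{thm}
The logic $\lo J_*$ is finitely axiomatizable, locally tabular, and decidable, but the one-variable fragment of $\lo{QJ}_*+\lo{CD}$ is undecidable.
\end{thm}
\begin{proof}
Intermediate logics of finite depth are locally tabular (see \cite[Ch.~12]{CZ}), which gives the first part. By Theorem~\ref{complete}(2) and Lemmas~\ref{Pomits} and~\ref{depth3}, the formula $\chi_\Theta$ is a theorem of $\lo{QJ}_*+\lo{CD}$ iff $\Theta$ does not tile $\Z^2$.
\end{proof}

\begin{rmk}
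We leave three questions open. First, $\lo{K4}(T)\times\lo{S5}$ and $\lo{S4}(T)\times\lo{S5}$ are recursively enumerable because their frames are first-order definable. Corollary~\ref{corB} shows that they are not finitely axiomatizable for $T=T_*$, but we do not know whether this holds for every wild $T$. Second, our proofs compare different individuals over one common frame, so they do not settle the decidability of $\lo{MLB}$ for $\lo L=\lo{GL}(T)$ or $\lo{Grz}(T)$ with $T$ wild. Third, Theorem~\ref{thmA} concerns a single forbidden tree. By Corollary~\ref{corB}, a classification of all finitely axiomatizable subframe logics would have to include undecidable cases of finite depth.
\end{rmk}

\end{document}
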